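\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\id}{\mathrm{id}}

\title{Characterizing normal ultrafilters by omitting one first-order type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boney's theorem that compactness for omitting types in $\bL_{\kappa,\kappa}$, along an index set $I$, is equivalent to the existence of a fine, normal, $\kappa$-complete ultrafilter on $I$. The ultrafilter is obtained from one first-order theory and one type. As a result, first-order logic can replace $\bL_{\kappa,\kappa}$ for every index set, including those that describe huge cardinals.
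\end{abstract}

\maketitle

\section{Introduction}

A compactness principle and an ultrafilter are often two descriptions of one large cardinal. Benda \cite{benda} discovered that, in this correspondence, normality of the ultrafilter matches the omission of types, and used this to characterize supercompactness. Boney replaced Benda's index set $\cP_\kappa\lambda$ by an almost arbitrary $I\subset\cP(\lambda)$, and so reached the huge and $n$-huge cardinals as well. His result is as follows; its terms are defined in Section \ref{main-sec}.

\begin{theorem}[{\cite[Theorem 3.5]{boney}}]\label{boney-thm}
For $\kappa\leq\lambda$ and a $\kappa$-robust $I\subset\cP(\lambda)$, these statements are equivalent.
\begin{enumerate}
\item $I$-$\kappa$-compactness for type omission holds for $\bL_{\kappa,\omega}$.
\item $I$-$\kappa$-compactness for type omission holds for $\bL_{\kappa,\kappa}$.
\item $I$ carries a fine, normal ultrafilter that is $\kappa$-complete but not $\kappa^+$-complete.
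\item Some elementary $j:V\to\cM$ has $\crit j=\kappa$ and $j''\lambda\in\cM\cap j(I)$.
\end{enumerate}
Furthermore, the least $\mu$ for which $\bL_{\mu,\omega}$ is $I$-$\kappa$-compact for type omission, when there is one,\footnote{This proviso is tacit in \cite{boney}. Remark \ref{least-rem} shows why it is needed.} is the least $\mu$ for which $I$ carries a fine, normal, $\mu$-complete ultrafilter.
\end{theorem}

The proof in \cite{boney} secures the properties of the ultrafilter one at a time: infinitary sentences give completeness, and a separate type for each function $I\to\lambda$ gives normality. It returns to compactness by applying $j$ to the syntax, using the correctness of $\cM$ about $\bL_{\kappa,\kappa}$, and renaming the language. The two implications between (3) and (4) are left to standard methods.

Our proof moves $\kappa$ out of the logic and into the index set. The definition of compactness allows us to shrink $I$ to
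$$J:=\{s\in I\mid s\cap\kappa\text{ is an ordinal}\},$$
and on $J$ every fine, normal ultrafilter is automatically $\kappa$-complete. All that remains to be asked of a model is that it contain an element of $J$ whose members are exactly the ordinals below $\lambda$. This takes a first-order theory and a single type. An embedding as in (4) already provides such an element, namely $j''\lambda$, so one argument leads to (3) from both (1) and (4). An ultraproduct then leads from (3) to both (2) and (4). No infinitary sentence is constructed, and the only results quoted are \L o\'s' Theorem and the basic facts about ultrapowers of $V$.

Several ingredients come from earlier work. The ultraproduct proof of $(3)\to(2)$ is outlined in \cite[Fact 3.2 and Remark 3.6]{boney}, and our type appears, together with an infinitary diagram, in \cite[Theorem 3.11]{boney}. Hayut and Magidor \cite[Section 3]{hm} showed that first-order logic and one type suffice for supercompactness. Their theorem also controls the size of the language, and its proof needs Skolem hulls and a further argument for well-foundedness. Closest to our proof is that of Boney and Osinski \cite[Fact 4.8]{bo}, who treat first-order logic for $I=\cP_\kappa\lambda$. They keep one type for each function, and deduce completeness from fineness and normality. The link between completeness and the condition $s\cap\kappa\in\kappa$ is folklore in the theory of normal ideals; see \cite{foreman} for that theory. Our contribution is to use $J$ to handle every index set, and both (1) and (4), with one first-order construction. In particular, first-order logic characterizes hugeness (Corollary \ref{huge-cor}), which is the case asked about in \cite[Question 4.7]{bo}.

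Section \ref{prelim-sec} lists the conventions and the quoted facts. Section \ref{main-sec} contains the definitions, the proof (Theorem \ref{main-thm}), and its consequences.

\section{Preliminaries}\label{prelim-sec}

We work in ZFC, with the usual conventions about elementary embeddings of $V$ into a transitive class $\cM$. The letters $\kappa,\lambda,\mu$ denote infinite cardinals, and $\subset$ allows equality.

The logic $\bL_{\kappa,\omega}$ adds conjunctions of fewer than $\kappa$ formulas to first-order logic $\bL_{\omega,\omega}$. The logic $\bL_{\kappa,\kappa}$ also has quantifier blocks and symbols of any length or arity below $\kappa$. Structures are nonempty. A \emph{type} $p(x)$ is any set of formulas in the variable $x$, and a structure \emph{omits} $p$ if each of its elements fails some formula of $p$.

Given an ultrafilter $U$ on $I$, we write $\forall^*s\,R(s)$, or say that $R$ holds for \emph{almost all} $s$, if $\{s\in I\mid R(s)\}\in U$.

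\begin{fact}[\L o\'s' Theorem; see {\cite[Section 4.2]{ck}} and {\cite[Section 5]{kanamori}}]\label{los-fact}
Let $U$ be a $\kappa$-complete ultrafilter on $I$.
\begin{enumerate}
\item For structures $M_s$ in a common language, $\phi(x)\in\bL_{\kappa,\kappa}$, and $f\in\prod_{s\in I}M_s$,
$$\textstyle\prod M_s/U\vDash\phi([f])\iff\forall^*s\ M_s\vDash\phi(f(s)).$$
\item If $\kappa>\omega$, then the ultrapower of $V$ by $U$ can be identified with a transitive class $\cM$. The equivalence in (1) holds for it, for first-order formulas in any finite number of variables. Thus the map $j:V\to\cM$ given by constant functions is elementary.
\end{enumerate}
\end{fact}

Part (1) is the usual induction on formulas, with completeness used for long conjunctions and choice used for long quantifier blocks.

\section{Type-omitting compactness in $\bL_{\omega,\omega}$}\label{main-sec}

The following two definitions are those of \cite[Section 3]{boney}.

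\begin{defin}
Suppose that $\kappa\leq\lambda$ and that $I\subset\cP(\lambda)$ \emph{covers} $\lambda$, meaning $\bigcup I=\lambda$.
\begin{enumerate}
\item $I$ is \emph{$\kappa$-robust} if, in addition, $|s\cap\kappa|<\kappa$ for all $s\in I$.
\item For $F:[\lambda]^2\to\cP_\kappa\lambda$, let $C(F)$ consist of the infinite $s\in I$ such that $F(\alpha,\beta)\subset s$ for all distinct $\alpha,\beta\in s$. A set \emph{contains a strong $\kappa$-club} if it includes some $C(F)$.
\item An ultrafilter on $I$ is \emph{fine} if each $\alpha<\lambda$ belongs to almost all $s$. It is \emph{normal} if every $f:I\to\lambda$ with $\forall^*s\ f(s)\in s$ is constant on a set in the ultrafilter.
\end{enumerate}
\end{defin}

We identify ultrafilters on $I$ with ultrafilters on $\cP(\lambda)$ that contain $I$.

\begin{defin}\label{cto-def}
With $\kappa,\lambda,I$ as above, a logic $\cL$ is \emph{$I$-$\kappa$-compact for type omission} if it has the following property. Take $\cL$-theories $T^\alpha$ for $\alpha<\lambda$ and $\cL$-types $p^a=\{\phi^a_\alpha(x)\mid\alpha<\lambda\}$ for $a$ in some set $A$, all in one language. Put
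$$T:=\bigcup_{\alpha<\lambda}T^\alpha,\qquad T_s:=\bigcup_{\alpha\in s}T^\alpha,\qquad p^a_s:=\{\phi^a_\alpha(x)\mid\alpha\in s\}.$$
Whenever the set of $s\in I$ for which some model of $T_s$ omits all the $p^a_s$ contains a strong $\kappa$-club, some model of $T$ omits all the $p^a$.
\end{defin}

The families $\{T_s\mid s\in I\}$ of this form are what \cite{boney} calls filtrations that respect the index.

It is convenient to combine fineness and normality into one rule for exchanging quantifiers. Its second form is the familiar closure under diagonal intersections.

\begin{fact}\label{swap-fact}
For a fine, normal ultrafilter on $I$ and any relation $R\subset I\times\lambda$,
\begin{align}
\forall^*s\ \exists\alpha\in s\ R(s,\alpha)&\iff\exists\alpha<\lambda\ \forall^*s\ R(s,\alpha),\tag{$\exists$}\label{ex}\\
\forall^*s\ \forall\alpha\in s\ R(s,\alpha)&\iff\forall\alpha<\lambda\ \forall^*s\ R(s,\alpha).\tag{$\forall$}\label{all}
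\end{align}
\end{fact}

{\bf Proof:} In \eqref{ex}, the forward direction is normality applied to the least witness, and the backward direction is fineness. Since $\forall^*$ commutes with negation, \eqref{all} is \eqref{ex} for $\neg R$.\hfill\dag\\

We now prove the equivalences of Theorem \ref{boney-thm}, with first-order logic added to the list.

\begin{theorem}\label{main-thm}
Suppose that $\kappa\leq\lambda$ and that $I\subset\cP(\lambda)$ covers $\lambda$. These statements are equivalent.
\begin{enumerate}
\item[(0)] $I$-$\kappa$-compactness for type omission holds for $\bL_{\omega,\omega}$.
\item[(1)] It holds for $\bL_{\kappa,\omega}$.
\item[(2)] It holds for $\bL_{\kappa,\kappa}$.
\item[(3)] $I$ carries a fine, normal, $\kappa$-complete ultrafilter.
\end{enumerate}
They all follow from
\begin{enumerate}
\item[(4)] Some elementary $j:V\to\cM$ has $\crit j=\kappa$ and $j''\lambda\in\cM\cap j(I)$.
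\end{enumerate}
If $I$ is $\kappa$-robust, then they also imply (4), and no ultrafilter as in (3) is $\kappa^+$-complete.
\end{theorem}

{\bf Proof:} We have $(2)\to(1)\to(0)$ by passing to sublogics. For the rest, let
$$J:=\{s\in I\mid s\cap\kappa\text{ is an ordinal}\},\qquad G(\alpha,\beta):=\bigcup\left(\{\alpha,\beta\}\cap\kappa\right).$$
If $s\in C(G)$ and $\alpha\in s\cap\kappa$, then $\alpha\subset G(\alpha,\beta)\subset s$ for any other $\beta\in s$. Hence $C(G)\subset J$.\\

$(0)\to(3)$ and $(4)\to(3)$: Let $H$ be $(V_{\lambda+\omega},\in)$ with a constant $c_y$ for each element $y$, and let $d$ be one more constant. Consider the first-order theories and type
$$T^\alpha:=\mathrm{Th}(H)\cup\{c_\alpha\in d,\ d\in c_J\},\qquad p(x):=\{x\in d\wedge x\neq c_\alpha\mid\alpha<\lambda\}.$$
Either hypothesis gives a model $N$ of $T=\bigcup_{\alpha<\lambda}T^\alpha$ that omits $p$.
\begin{itemize}
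\item For each $s\in C(G)$, interpreting $d$ as $s$ makes $H$ a model of $T_s$ that omits $p_s$. So (0) gives $N$.
\item Under (4), let $N$ be $(j(V_{\lambda+\omega}),\in)$, with $c_y$ interpreted as $j(y)$ and $d$ as $j''\lambda$. Here $j''\lambda\in j(J)$ because $j''\lambda\cap j(\kappa)=\kappa$ is an ordinal.
\end{itemize}

Put $U:=\{X\subset I\mid N\vDash d\in c_X\}$. If $X=\{s\in I\mid H\vDash\phi(s)\}$, then $\forall y\in c_I\,(y\in c_X\leftrightarrow\phi(y))$ is true in $H$, and so in $N$. As $N\vDash d\in c_I$, this gives
$$\{s\in I\mid H\vDash\phi(s)\}\in U\iff N\vDash\phi(d)$$
for every first-order $\phi$ in the language of $H$. Thus $U$ is a fine ultrafilter containing $J$. If $f:I\to\lambda$ and $\forall^*s\ f(s)\in s$, then $N\vDash c_f(d)\in d$. Since $N$ omits $p$, we have $N\vDash c_f(d)=c_\alpha$ for some $\alpha<\lambda$, that is, $\forall^*s\ f(s)=\alpha$. So $U$ is normal.

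Now let $\gamma<\kappa$ and $X_\alpha\in U$ for $\alpha<\gamma$. By \eqref{all}, almost every $s$ lies in $X_\alpha$ for all $\alpha\in s\cap\gamma$. But almost every $s$ lies in $J$ and has $\gamma$ as an element, and for such $s$ we have $s\cap\gamma=\gamma$. So $\bigcap_{\alpha<\gamma}X_\alpha\in U$.\\

$(3)\to(2)$: Let $U$ be as in (3). We first check that $U$ contains every $C(F)$. Each $\alpha+1<\lambda$ belongs to almost all $s$, so by \eqref{all} almost every $s$ is closed under successor. As $0$ belongs to almost all $s$, we get $\forall^*s\ \omega\subset s$. Likewise, for all $\alpha\neq\beta$, fineness and $\kappa$-completeness give $\forall^*s\ F(\alpha,\beta)\subset s$. Applying \eqref{all} to $\beta$ and then to $\alpha$ shows $C(F)\in U$.

So, given theories and types satisfying the hypothesis of Definition \ref{cto-def}, we can choose structures $M_s$ for $s\in I$ such that, for almost all $s$, $M_s$ satisfies $T_s$ and omits every $p^a_s$. Let $M:=\prod M_s/U$. By fineness, each $T^\alpha$ holds in almost all $M_s$, so $M\vDash T$. For $[f]\in M$ and $a\in A$, we have
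$$\forall^*s\ \exists\alpha\in s\ \ M_s\vDash\neg\phi^a_\alpha(f(s)).$$
By \eqref{ex} and Fact \ref{los-fact}, $M\vDash\neg\phi^a_\alpha([f])$ for some $\alpha<\lambda$. So $M$ omits every $p^a$.\\

$(3)\to(4)$, for $\kappa$-robust $I$: Let $U$ be as in (3). It is not $\kappa^+$-complete, because it is fine and no member of $I$ includes $\kappa$. We just saw that almost every $s$ includes $\omega$ and lies in $C(G)\subset J$. With robustness, this gives $\forall^*s\ \omega\subset s\cap\kappa\in\kappa$. In particular $\kappa>\omega$, and we can form the ultrapower $j:V\to\cM$. By \eqref{ex},
$$[f]\in[\id]\iff\forall^*s\ \exists\alpha\in s\ f(s)=\alpha\iff\exists\alpha<\lambda\ [f]=j(\alpha).$$
So $j''\lambda=[\id]\in\cM\cap j(I)$, and $j''\kappa=[\id]\cap j(\kappa)$ is an ordinal below $j(\kappa)$. Its order type is $\kappa$, so $j''\kappa=\kappa<j(\kappa)$. This says that $\crit j=\kappa$.\hfill\dag\\

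Only the last clause of Theorem \ref{boney-thm} remains. We prove it both as stated and in the form where the club parameter varies with the logic.

\begin{cor}\label{least-cor}
Let $\kappa,\lambda,I$ be as in Theorem \ref{main-thm}.
\begin{enumerate}
\item If $\bL_{\mu,\omega}$ is $I$-$\kappa$-compact for type omission for some $\mu$, then the least such $\mu$ is the least $\mu$ for which $I$ carries a fine, normal, $\mu$-complete ultrafilter.
\item For every $\mu\leq\lambda$, the logic $\bL_{\mu,\omega}$ is $I$-$\mu$-compact for type omission iff $I$ carries a fine, normal, $\mu$-complete ultrafilter. In particular, if either condition has a least solution $\mu$, then the other has the same one.
\end{enumerate}
\end{cor}

{\bf Proof:} The hypothesis of the first item implies Theorem \ref{main-thm}.(0), and hence Theorem \ref{main-thm}.(3). So both least values are $\omega$. The second item is Theorem \ref{main-thm} with $\mu$ in place of $\kappa$.\hfill\dag\\

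\begin{remark}\label{least-rem}
In Corollary \ref{least-cor}.(1), the second least value can exist without the first. Suppose that $\delta$ is $\delta^+$-supercompact, and take $\kappa=\lambda=\delta^+$ and $I=\cP_\delta\lambda$. Then $I$ is $\kappa$-robust and carries a fine, normal, $\delta$-complete ultrafilter. No member of $I$ includes $\delta$, so no fine ultrafilter on $I$ is $\kappa$-complete. By Theorem \ref{main-thm}, no $\bL_{\mu,\omega}$ is $I$-$\kappa$-compact for type omission.
\end{remark}

Finally, we turn to hugeness. Recall that $\kappa$ is \emph{huge with target $\lambda$} if some elementary $j:V\to\cM$ has $\crit j=\kappa$, $j(\kappa)=\lambda$, and ${}^\lambda\cM\subset\cM$. We write $[\lambda]^\kappa$ for the set of subsets of $\lambda$ of size $\kappa$.

\begin{cor}\label{huge-cor}
Suppose that $\omega<\kappa<\lambda$ and that $I\subset[\lambda]^\kappa$ covers $\lambda$. If $\bL_{\omega,\omega}$ is $I$-$\kappa$-compact for type omission, then $\kappa$ is huge with target $\lambda$. The converse holds if $I$ contains every $s\subset\lambda$ of order type $\kappa$ with $s\cap\kappa\in\kappa$.
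\end{cor}

{\bf Proof:} Take $U$ from Theorem \ref{main-thm}.(3), and let $j:V\to\cM$ be its ultrapower. As in the proof of $(3)\to(4)$, we have $j''\lambda=[\id]\in j(J)$; this step did not use robustness. So $j''\kappa$ is an ordinal, and $j$ fixes everything below $\kappa$. In $\cM$, the set $j''\lambda$ has size $j(\kappa)$ and its order type is the cardinal $\lambda$. Hence $j(\kappa)=\lambda$ and $\crit j=\kappa$. Given $[f_\alpha]\in\cM$ for $\alpha<\lambda$, the function $s\mapsto\langle f_\alpha(s)\mid\alpha\in s\rangle$ represents the map $j(\alpha)\mapsto[f_\alpha]$ on $j''\lambda$. Composing it with the increasing enumeration of $j''\lambda$ shows that $\langle[f_\alpha]\mid\alpha<\lambda\rangle\in\cM$.

Conversely, let $j$ witness that $\kappa$ is huge with target $\lambda$. Then $j''\lambda\in\cM$ has order type $j(\kappa)$, and $j''\lambda\cap j(\kappa)=\kappa\in j(\kappa)$. So $j''\lambda\in j(I)$, and Theorem \ref{main-thm}.(4) holds.\hfill\dag\\

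\begin{thebibliography}{Kan03}

\bibitem[Ben78]{benda}
M. Benda, \emph{Compactness for omitting of types}, Ann. Math. Logic \textbf{14} (1978), 39--56.

\bibitem[Bon20]{boney}
W. Boney, \emph{Model theoretic characterizations of large cardinals}, Israel J. Math. \textbf{236} (2020), 133--181. arXiv:1708.07561.

\bibitem[BO25]{bo}
W. Boney and J. Osinski, \emph{Model-theoretic characterizations of large cardinals (Re)${}^2$visited}, 2025. arXiv:2505.15574.

\bibitem[CK90]{ck}
C. C. Chang and H. J. Keisler, \emph{Model Theory}, third ed., North-Holland, 1990.

\bibitem[For10]{foreman}
M. Foreman, \emph{Ideals and generic elementary embeddings}, in Handbook of Set Theory, Springer, 2010.

\bibitem[HM22]{hm}
Y. Hayut and M. Magidor, \emph{Subcompact cardinals, type omission, and ladder systems}, J. Symb. Log. \textbf{87} (2022). arXiv:2003.02589.

\bibitem[Kan03]{kanamori}
A. Kanamori, \emph{The Higher Infinite}, second ed., Springer, 2003.

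\end{thebibliography}

\end{document}
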